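\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,tikz-cd,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Hom}{Hom}
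\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rep}{\mathsf{rep}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\numberwithin{equation}{section}

\begin{document}
\title[The complexity of maximal green sequences]{Hearts of intervals and the complexity of maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is $\PS$-hard to decide whether a quiver, given by its exchange matrix, has a maximal green sequence. The problem is $\NP$-hard already for quivers with at most two arrows between any two vertices. It is also $\NP$-hard for quivers which are one mutation away from a quiver with a known maximal green sequence. The proofs use hearts of intervals of torsion-free classes to constrain all maximal green sequences of two small families of quivers, which then serve as clauses and as binary counters.
\end{abstract}

\maketitle
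\tableofcontents

\section{Introduction}
\subsection{Background}
\emph{Maximal green sequences} are sequences of quiver mutations introduced by Keller \cite{Ke} to obtain quantum dilogarithm identities. In representation theory they appear as finite maximal chains of torsion classes, see the survey \cite{DK}. The basic problem about them is to determine which quivers have one, see e.g.\ \cite[Section 5]{BM} and \cite{BMRYZ}.

Acyclic quivers have a maximal green sequence, and the quiver of the once-punctured torus does not \cite{BDP}. Mills solved the problem for quivers of finite mutation type \cite{Mi}. There are also many constructions, for instance by shuffling sequences of subquivers \cite{BMRYZ} and from CGL extensions \cite{Ya}. On the side of obstructions, Muller showed that existence passes to full subquivers, and deduced that it is not invariant under mutation \cite{Mu}.

These results leave open whether there is a usable criterion for general quivers. As far as we know, no lower bound on the complexity of the problem has been proved. The closest result is due to Soukup \cite{So}, who proved $\NP$-hardness for a different question, concerning the number of arrows between frozen vertices in a mutation class.

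\subsection{Main results}
We show that, under standard assumptions of complexity theory, no such criterion exists.

\begin{theoremi}[= Theorem \ref{thm:pspace}]\label{thm:A}
It is $\PS$-hard to decide whether a quiver has a maximal green sequence. It is $\PS$-complete to decide whether it has one all of whose $c$-vectors have entries in $\{0,\pm1\}$.
\end{theoremi}

Consequently, unless $\NP=\PS$, neither the existence nor the non-existence of a maximal green sequence always has a certificate that can be checked in polynomial time.

The quivers in the proof of Theorem \ref{thm:A} have arrows of large multiplicity. Our second result concerns small multiplicities. Its part (2) is a quantitative form of Muller's non-invariance theorem.

\begin{theoremi}[= Theorems \ref{thm:np} and \ref{thm:mut}]\label{thm:B}
The following problems are $\NP$-hard.
\begin{enumerate}
\item Given a quiver with at most two arrows between any two vertices, decide whether it has a maximal green sequence.
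\item Given a quiver $R$ with at most three arrows between any two vertices, a maximal green sequence of $R$ and a vertex $p$, decide whether $\mu_p(R)$ has a maximal green sequence.
\end{enumerate}
\end{theoremi}

Having a reddening sequence is invariant under mutation \cite{Mu}. So by (2) the problem stays hard among quivers with a reddening sequence.

Our starting point is the \emph{heart} $\FF\cap{}^\perp\GG$ of an interval $[\GG,\FF]$ of torsion-free classes. It appears in \cite{DIRRT,AP,Ta}, and it is the main tool in the study of ICE-closed subcategories by Enomoto and Sakai \cite{ES}. They compute a heart by following a path in the Hasse quiver and reading off its brick labels. We use this in the other direction. The heart does not depend on the path, so one object with few subobjects restricts \emph{every} path.

\begin{example}\label{ex:gamma}
Let $\Gamma$ be the following quiver. We call $x,y,z$ its \emph{corners} and $a,b,c$ its \emph{literals}.
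\[
\begin{tikzcd}[sep=small]
 & & c \ar[dl]\ar[dr] \\
 & x \ar[rr] & & y \ar[dl] \\
b \ar[ur]\ar[rr] & & z \ar[ul] & & a \ar[ul]\ar[ll]
\end{tikzcd}
\]
A maximal green sequence mutates each unit $c$-vector exactly once, and so orders the six vertices. We will see that some literal must precede some corner. Conversely, any non-empty set of literals can come before all the corners, with the other literals after them. Reading ``early'' as ``true'', the quiver $\Gamma$ expresses the clause $a\vee b\vee c$.
\end{example}

Theorem \ref{thm:B} is proved by gluing copies of $\Gamma$ and $\Gamma^{\op}$ along their literals. For Theorem \ref{thm:A} we replace every vertex by a binary counter, so that one copy of $\Gamma$ is used exponentially many times. Both theorems give only lower bounds for the general problem, whose decidability remains open.

\begin{org}
Section \ref{sec:2} recalls green sequences and hearts. Section \ref{sec:3} applies hearts to the clause quiver and the counter. Section \ref{sec:4} proves a gluing theorem which constructs maximal green sequences. Section \ref{sec:5} contains the reductions and two questions.
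\end{org}

\begin{conv}
Quivers are finite and have no loops or oriented $2$-cycles. As an input to an algorithm, a quiver is its exchange matrix with entries written in binary. Hardness refers to polynomial-time many-one reductions. We write $\rep Q$ for the category of finite-dimensional complex representations of $Q$, and $S_i$ for the simple representation at a vertex $i$. We put $[n]_+=\max(n,0)$.
\end{conv}

\section{Preliminaries on green sequences and hearts}\label{sec:2}

\subsection{Labels of green sequences}
We identify the vertex set $Q_0$ of a quiver $Q$ with the standard basis of $\Z^{Q_0}$. Let $\omega$ be the skew-symmetric form with $\omega(i,j)=\#\{i\to j\}-\#\{j\to i\}$.

By a \emph{seed} we mean the set $C$ of $c$-vectors of an iterated mutation of the framed quiver, with the conventions of \cite{BDP}. It is a basis of $\Z^{Q_0}$, and each of its vectors is positive or negative \cite{DWZ}. The corresponding mutation $Q_C$ of $Q$ has vertex set $C$, and its arrows are again given by $\omega$ \cite{NZ}. Mutation at a positive vector $v\in C$ is
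\begin{equation}\label{eq:mut}
v\mapsto -v,\qquad c\mapsto c+[\omega(c,v)]_+\,v\quad(c\neq v).
\end{equation}
A \emph{maximal green sequence} is a sequence $(v_1,\dots,v_m)$ of positive vectors such that $C_0=Q_0$, each $v_t$ lies in $C_{t-1}$, mutation at $v_t$ gives $C_t$, and all vectors of $C_m$ are negative. In this case $C_m=-Q_0$ \cite[Proposition 2.10]{BDP}. We call the $v_t$ the \emph{labels}.

\begin{proposition}\label{prop:known}
Let $(v_1,\dots,v_m)$ be a maximal green sequence of $Q$.
\begin{enumerate}
\item \cite{Mu}, \cite[Theorem 3.3]{GMS} The labels supported on a full subquiver form a maximal green sequence of that subquiver. In particular, each vertex occurs exactly once as a label.
\item \cite[Theorem 3]{BHIT} The sequence $(v_{t+1},\dots,v_m,-v_1,\dots,-v_t)$, written in the basis $C_t$, is a maximal green sequence of $Q_{C_t}$.
\item \cite[Theorem 4]{BHIT} We have $\omega(c,v_t)\leq1$ for all $c\in C_{t-1}$.
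\item \cite[Proposition 2.15]{BDP} The sequence $(v_m,\dots,v_1)$ is a maximal green sequence of $Q^{\op}$.
\end{enumerate}
\end{proposition}

In the references, (2) and (4) are stated in terms of vertices. The labels are as claimed because every step follows the rule \eqref{eq:mut}. Note that \cite{BHIT} uses the opposite orientation convention. We refer to (1) as \emph{restriction} and to (2) as \emph{rotation}. Together they show that the labels are distinct, that $v_{t+1},\dots,v_m$ are non-negative combinations of $C_t$, and that
\begin{equation}\label{eq:seed}
C_t\subseteq\{v_{t+1},\dots,v_m,-v_1,\dots,-v_t\}.
\end{equation}

The open cones dual to distinct seeds are distinct chambers of the cluster scattering diagram \cite{GHKK}, see \cite[Theorem 3.2]{GMS}. We use this in the following form.

\begin{proposition}\label{prop:fan}
Let $C$ and $C'$ be seeds of $Q$. If some linear form is positive on $C$ and non-negative on $C'$, then $C=C'$.
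\end{proposition}

Part (1) of the next lemma is a variant of the shuffle construction in \cite{BMRYZ}.

\begin{lemma}\label{lem:shuffle}
Let the vertex set of $Q$ be partitioned into parts, which we regard as full subquivers.
\begin{enumerate}
\item Take a maximal green sequence of each part. Shuffle them so that $\omega(v,w)\geq0$ whenever $v$ precedes $w$ and they lie in different parts. The result is a maximal green sequence of $Q$, whose seeds are the unions of the current seeds of the parts.
\item Suppose that the number of arrows between any two vertices of different parts is even. Then every maximal green sequence of $Q$ is such a shuffle. Moreover, when a label $v$ is mutated, $\omega(v,-)$ is non-negative on the current seeds of the other parts.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v$ be the next label, and let $c$ lie in the current seed of another part. By \eqref{eq:seed}, $c$ is a later label or the negative of an earlier one. Hence $\omega(c,v)\leq0$, and $c$ does not change.

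(2) Suppose inductively that the current seed is a union of seeds of the parts, and take $v$ and $c$ as above. Then $\omega(c,v)$ is even, and it is at most $1$ by Proposition \ref{prop:known} (3). So $\omega(v,c)\geq0$ and $c$ does not change. Finally, a later label $w$ of another part is a non-negative combination of such vectors $c$, so $\omega(v,w)\geq0$.
\end{proof}

\subsection{Hearts of intervals}
Let $Q$ be acyclic. For subcategories $\mathcal X$ and $\mathcal Y$ of $\rep Q$, let $\mathcal X*\mathcal Y$ consist of the objects having a subobject in $\mathcal X$ with quotient in $\mathcal Y$. Let $\Filt$ denote closure under extensions. The \emph{heart} of an interval $[\GG,\FF]$ of torsion-free classes is $\HH_{[\GG,\FF]}=\FF\cap{}^\perp\GG$. If $\FF$ covers $\GG$, then the heart is $\Filt B$ for a unique brick $B$, the \emph{brick label} \cite{DIRRT}.

Maximal green sequences of $Q$ correspond to finite maximal chains
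\[
0=\FF_0\subsetneq\FF_1\subsetneq\dots\subsetneq\FF_m=\rep Q
\]
of torsion-free classes, and $v_t$ is the dimension vector of the brick label $B_t$ of $[\FF_{t-1},\FF_t]$, see \cite{DK,Tr}.

\begin{proposition}\label{prop:heart}
Bricks $B_1,\dots,B_m$ are the brick labels of a maximal green sequence if and only if $\Hom(B_t,B_s)=0$ for all $s<t$ and
\begin{equation}\label{eq:filt}
\rep Q=(\Filt B_m)*\dots*(\Filt B_1).
\end{equation}
In this case $\HH_{[\FF_s,\FF_t]}=(\Filt B_t)*\dots*(\Filt B_{s+1})$ for all $s<t$.
\end{proposition}
\begin{proof}
For a maximal chain we have $B_t\in{}^\perp\FF_{t-1}$, and the formula for hearts is the dual of \cite[Proposition 3.8]{ES}. It includes \eqref{eq:filt}. Conversely, the two conditions show that $\FF_t:=\Filt\{B_1,\dots,B_t\}$ is a torsion-free class with torsion class $\Filt\{B_{t+1},\dots,B_m\}$, and that $\HH_{[\FF_{t-1},\FF_t]}=\Filt B_t$. This heart is a wide subcategory with one simple object, so it has only two torsion-free classes. Hence $\FF_t$ covers $\FF_{t-1}$ by \cite[Theorem 4.2]{AP}.
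\end{proof}

\section{Clauses and counters}\label{sec:3}

\subsection{The clause quiver}
An \emph{acyclic triangle} is a quiver with single arrows $c\to x\to y$ and $c\to y$. A linear order \emph{reverses} it if $y<x<c$.

\begin{lemma}\label{lem:triangle}
The order in which the vertices of an acyclic triangle occur as labels of a maximal green sequence does not reverse it.
\end{lemma}
\begin{proof}
Suppose that $y<x<c$. The first label is a vertex, so $B_1=S_y$. There are infinitely many non-isomorphic representations of dimension vector $c+x+y$ with all three maps non-zero. Choose one, $X$, which is not a brick label. Its only proper non-zero subrepresentations are $S_y$ and an indecomposable $Y$ of dimension vector $x+y$.

By \eqref{eq:filt}, $X$ has a filtration by at least two brick labels, in which later labels lie lower. The lowest factor is not $S_y=B_1$, since then every factor would be $S_y$. So $Y$ and $X/Y=S_c$ are brick labels, and $S_c$ precedes $Y$. Moreover, $Y$ precedes $S_x$ because $\Hom(Y,S_x)\neq0$. Thus $c<x$, a contradiction.
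\end{proof}

Each arrow between corners of $\Gamma$ forms an acyclic triangle with exactly one literal.

\begin{lemma}\label{lem:order}
Take a linear order on the vertices of $\Gamma$ which reverses none of its three acyclic triangles. Then some literal precedes some corner. For $\Gamma^{\op}$, the same hypothesis implies that some literal follows some corner.
\end{lemma}
\begin{proof}
The corners form an oriented cycle, so by symmetry we may assume $y<x$. Then $c<x$. The second statement is dual.
\end{proof}

\begin{lemma}\label{lem:clause}
Let $A$ be a non-empty set of literals of $\Gamma$. Then $\Gamma$ has a maximal green sequence which begins with the elements of $A$ and ends with the other literals, and whose remaining \emph{middle part} has the following property. Each of its labels is a sum of distinct vertices, including at least one corner and no element of $A$.
\end{lemma}
\begin{proof}
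By symmetry we may assume $c\in A$. The following table lists successive seeds of $\Gamma\setminus\{c\}$, computed by \eqref{eq:mut}. A word stands for the sum of its letters, and the underlined vector is mutated next.
\[
\begin{array}{r|ccccc}
0& x&\un{y}&z&a&b\\
1& xy&-y&z&\un{ay}&b\\
2& \un{xy}&a&z&-ay&b\\
3& -xy&axy&z&-ay&\un{bxy}\\
4& b&\un{axy}&z&-ay&-bxy\\
5& \un{abxy}&-axy&z&x&-bxy\\
6& -abxy&b&\un{z}&x&a\\
7& -abxy&\un{bz}&-z&x&az\\
8& -abxy&-bz&b&x&\un{az}\\
9& -abxy&-bz&\un{abz}&x&-az\\
10& -abxy&a&-abz&\un{x}&b\\
11& -abxy&a&-abz&-x&\un{bx}\\
12& -ay&\un{a}&-abz&b&-bx\\
13& -y&-a&-bz&\un{b}&-bx\\
14& -y&-a&-z&-b&-x
\end{array}
\]
Restrict this maximal green sequence to $\Gamma\setminus A$. The elements of $A$ are sources, so we may put them in front by Lemma \ref{lem:shuffle} (1).
\end{proof}

\subsection{The counter}
Let $k\geq1$. The \emph{counter} $\Delta_k$ has vertices $h,s_0,\dots,s_{k-1}$ and one arrow $s_i\to h$ for each $i$. We call $h$ the \emph{hub} and the $s_i$ the \emph{bits}. For $0\leq\nu<2^k$ with binary expansion $\nu=\sum\nu_i2^i$, put
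\[
\beta_\nu=h+\sum_i\nu_is_i .
\]
Let $M_\nu$ be the indecomposable representation of dimension vector $\beta_\nu$.

\begin{lemma}\label{lem:counter}
The sequence $(\beta_0,\beta_1,\dots,\beta_{2^k-1},s_0,\dots,s_{k-1})$ is a maximal green sequence of $\Delta_k$. Any two of its labels satisfy $|\omega(v,w)|\leq k$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{prop:heart}. We have $\Hom(S_{s_i},M_\nu)=0$. A non-zero map $M_\mu\to M_\nu$ is injective, and so forces $\mu\leq\nu$.

It remains to check \eqref{eq:filt}. In any representation, the kernels of the $k$ maps form a subrepresentation which is a sum of copies of the $S_{s_i}$. The quotient is a vector space $V$ with subspaces $V_0,\dots,V_{k-1}$. It has the subrepresentation $(V_{k-1};V_i\cap V_{k-1})$, in which the last subspace is the whole space. The quotient by it is a system of subspaces in which the last one is zero. Splitting both pieces in the same way by the subspaces with index $k-2,\dots,0$ gives the required filtration.

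The bound holds since $\omega(\beta_\mu,\beta_\nu)=\sum_i(\mu_i-\nu_i)$ and $\omega(s_i,\beta_\nu)=1$.
\end{proof}

One more vertex forces the counter to run through all its values. Let $\Delta_k^+$ be obtained from $\Delta_k$ by adding a vertex $g$, with $4k+2$ arrows $h\to g$ and two arrows $g\to s_i$ for each $i$.

\begin{lemma}\label{lem:force}
Every $\beta_\nu$ is a label of every maximal green sequence of $\Delta_k^+$.
\end{lemma}
\begin{proof}
Consider the restriction to $\Delta_k$. Its labels other than the bits are dimension vectors $v$ of bricks with injective maps. They satisfy $v_h>0$ and $v_{s_i}\leq v_h$, hence $\omega(v,g)>0$. Also $\omega(g,s_i)>0$. By Lemma \ref{lem:shuffle} (2), the bits are therefore the last $k$ labels of the restriction.

Let $\FF$ be the torsion-free class reached just before them. Then $\HH_{[0,\FF]}=\FF=(\bigoplus_iS_{s_i})^\perp$ contains $M_\nu$. By Proposition \ref{prop:heart}, $M_\nu$ is filtered by brick labels which are non-zero at $h$. Since $M_\nu$ is one-dimensional at $h$, it is itself a brick label.
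\end{proof}

\section{Gluing along a schedule}\label{sec:4}

Let $Q$ be a quiver whose vertex set is partitioned into \emph{blocks}, and fix a maximal green sequence of each block. We call the labels of these sequences \emph{items}. Let $K\geq0$ satisfy $|\omega(v,w)|\leq K$ for any two items of the same block.

A \emph{positive} (resp.\ \emph{negative}) \emph{gadget} is a set of items, lying in distinct blocks, on which $\omega$ induces the quiver $\Gamma$ (resp.\ $\Gamma^{\op}$), possibly with some literals deleted. For intervals $I$ and $J$ of real numbers, $I<J$ means that $I$ lies entirely to the left of $J$.

\begin{definition}\label{def:schedule}
A \emph{schedule} consists of a family of gadgets with disjoint sets of corners, and a compact interval $I(v)\subseteq\mathbb R$ for each item $v$, subject to the following conditions.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item The intervals of the items of a block are disjoint and increase along its maximal green sequence. No interval $I(v)$ meets two of them.
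\item The three corners of a gadget have the same one-point interval $\{\tau\}$. The \emph{time} $\tau$ of the gadget lies in the interior of the interval of each of its literals, and is not an endpoint of the interval of any other item.
\item If $I(v)$ meets $I(w)$ and no gadget contains both $v$ and $w$, then $\omega(v,w)=0$.
\item If $v$ and $w$ lie in different blocks and $I(v)<I(w)$, then $\omega(v,w)\geq0$. If in addition $v$ or $w$ belongs to a gadget, then $\omega(v,w)\geq K+2$.
\end{enumerate}
An assignment of truth values to the items which are not corners is \emph{satisfying} if every positive gadget with three literals has a true literal, and every negative gadget with three literals has a false literal.
\end{definition}

\begin{theorem}\label{thm:glue}
If $Q$ has a schedule with a satisfying assignment, then it has a maximal green sequence in which every label is a sum of items from distinct blocks.
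\end{theorem}
\begin{proof}
We move along the real line from left to right and perform \emph{events}. An item which is not a corner is processed at the left end of its interval if it is true, and at the right end if it is false. The three corners of a gadget are processed together at its time. Ties are broken arbitrarily. An item is \emph{done} once it has been processed, and \emph{live} while the current time lies in its interval. By (S3), $\omega$ vanishes on any two live items which are not corners.

By (S1), the done items of a block form an initial part of its sequence, so they determine a seed of the block. By \eqref{eq:seed}, each vector $c$ of this seed is either an item $v$ which is not done, or $-v$ for a done item $v$. In both cases (S4) gives the following, for a live item $w$ of another block with $I(v)\cap I(w)=\varnothing$:
\begin{equation}\label{eq:neg}
\omega(c,w)\leq0,\qquad\text{and}\qquad\omega(c,w)\leq-(K+2)\ \text{ if $w$ belongs to a gadget.}
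\end{equation}

\un{(Step 1): The invariant.} For $c=\pm v$ as above, define $\tilde c$ as follows.
\begin{itemize}
\item If $v$ is a done corner of a positive gadget, subtract from $c=-v$ the literals adjacent to $v$ which are not done.
\item If $v$ is a corner of a negative gadget and is not done, add to $c=v$ the done literals adjacent to $v$.
\item Otherwise put $\tilde c=c$.
\end{itemize}
Here adjacency refers to the gadget of $v$. We call the literals which are added or subtracted the \emph{corrections} of $c$. We will realize each event by green mutations, so that after every event the vectors $\tilde c$ form the current seed of $Q$. They form $Q_0$ at the start and $-Q_0$ at the end, so this proves the theorem.

Every correction is live. Indeed, the current time lies between the time of the gadget and the time at which the literal is processed. By (S1) we obtain:
\begin{equation}\label{eq:pure}
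\text{if the block of $v$ has a live item other than $v$, then $\pm v$ has no corrections.}
\end{equation}

\un{(Step 2): Processing an item $w$ which is not a corner.} We mutate at $w$. By \eqref{eq:pure}, the vectors of its block have no corrections, and they change as they do in that block. Let $c=\pm v$ belong to another block. Corrections are live, so $\omega(\tilde c,w)=\omega(c,w)$. By \eqref{eq:neg} and (S3), this number is positive exactly when $v$ is a corner adjacent to $w$ and
\begin{itemize}
\item $c=-v$ and the gadget of $v$ is positive, or
\item $c=v$ and the gadget of $v$ is negative.
\end{itemize}
Then it equals $1$ and $\tilde c$ becomes $\tilde c+w$. This is exactly the required change of corrections.

\un{(Step 3): Processing a gadget $G$.} By (S2), the done literals of $G$ are its true literals. Every item $v$ of $G$ is live, so $v$ or $-v$ lies in the seed of its block. The corresponding vectors $\tilde c$ form the seed of the quiver of $G$ obtained by mutating at the done literals.

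If $G$ is positive, let $A$ consist of the true and the deleted literals, and take the sequence of Lemma \ref{lem:clause}. If $G$ is negative, let $A$ consist of the false and the deleted literals, and take the reverse of that sequence (Proposition \ref{prop:known} (4)). In both cases $A\neq\varnothing$. We perform the middle part of the sequence. It leads to the seed of the quiver of $G$ from which only the false literals remain to be mutated, and this is the seed prescribed in Step 1.

Let $u$ be a label of the middle part. It is a sum of $n\geq1$ corners and some literals of $G$. These literals are not done if $G$ is positive, and done if $G$ is negative. We determine the effect of the mutation at $u$ on $\tilde c$, where $c=\pm v$ and $v\notin G$.

\emph{Suppose that $v$ is live.} Then $v$ is not a corner by (S2), and $\omega(\tilde c,u)=0$ by (S3).

\emph{Suppose that $v$ lies in the block of a corner $x$ of $G$.} Then $\tilde c=c$ by \eqref{eq:pure}. The label $u=x$ occurs exactly once, and it changes $c$ as the mutation at $x$ does in that block. Let $u\neq x$. The interval of each summand of $u$ meets $I(x)$, so it does not meet $I(v)$. By \eqref{eq:neg}, each summand other than $x$ contributes at most $-(K+2)$ to $\omega(c,u)$, while $x$ contributes at most $K$. So $c$ does not change.

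\emph{In the remaining case} the corners in $u$ contribute at most $-n(K+2)$ to $\omega(c,u)$. At most one literal in $u$ lies in the block of $v$, and it contributes at most $K$. By \eqref{eq:neg} and (S3), any other positive contribution to $\omega(\tilde c,u)$ occurs when $v$ is a corner, and comes from one of the at most two literals $w$ adjacent to $v$. Such a literal contributes $\omega(c,w)\leq1$ if it is a summand of $u$, and $\pm\omega(w,u)\leq n$ if it is a correction of $c$.

If it is both, then the second contribution is not positive. Indeed, if $c=-v$, then $w$ is not done, so $G$ is positive and $\omega(-w,u)\leq0$. If $c=v$, then $w$ is done, so $G$ is negative and $\omega(w,u)\leq0$. Thus $w$ contributes at most $n$ in all cases, and
\[
\omega(\tilde c,u)\leq-n(K+2)+K+2n\leq0 .
\]
So $\tilde c$ does not change, and the invariant holds after the event.
\end{proof}

\section{Hardness of the existence problem}\label{sec:5}

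\subsection{Quivers with small multiplicities}
We call a formula in conjunctive normal form \emph{normalized} if each clause has three distinct variables, and is either \emph{positive} (no variable is negated) or \emph{negative} (all are negated). The following standard steps normalize any such formula in polynomial time.
\begin{itemize}
\item Split long clauses by means of new variables.
\item Replace each negated variable $\neg a$ by a new variable $\bar a$, and add the clause $\neg a\vee\neg\bar a$.
\item \emph{Pad} each short positive clause $D$: take new variables $w_1,w_2,w_3$, and replace $D$ by the three clauses $D\vee w_i$ and the clause $\neg w_1\vee\neg w_2\vee\neg w_3$. Pad short negative clauses dually, and repeat if necessary.
\end{itemize}
A satisfying assignment of the old formula extends in polynomial time to one of the new formula, and one of the new formula restricts to one of the old.

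Let $\Phi$ be a normalized formula with clauses $D_1,\dots,D_m$, the positive ones listed first. For $r\geq2$ we define a quiver $Q_r(\Phi)$. It has one vertex for each variable and three corners for each clause. The corners and the variables of a clause span $\Gamma$ if the clause is positive, and $\Gamma^{\op}$ if it is negative. For $i<j$ there are $r$ arrows from each corner of $D_i$ to each corner of $D_j$. There are no other arrows.

\begin{theorem}\label{thm:np}
The quiver $Q_r(\Phi)$ has a maximal green sequence if and only if $\Phi$ is satisfiable. In particular, the existence problem is $\NP$-hard for quivers with at most two arrows between any two vertices.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is satisfiable. Take single vertices as blocks, so that $K=0$. Give each variable the interval $[0,m+1]$, and the corners of $D_j$ the interval $\{j\}$. This is a schedule, and Theorem \ref{thm:glue} applies.

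Conversely, a maximal green sequence orders the vertices. By restriction to two vertices and Proposition \ref{prop:known} (3), all corners of positive clauses precede all corners of negative clauses. Declare a variable true if it precedes some corner of a positive clause. By restriction and Lemma \ref{lem:triangle}, no acyclic triangle is reversed. So Lemma \ref{lem:order} gives a true variable in each positive clause and a false variable in each negative clause.
\end{proof}

\begin{theorem}\label{thm:mut}
Given a quiver $R$ with at most three arrows between any two vertices, a maximal green sequence of $R$ and a vertex $p$, it is $\NP$-hard to decide whether $\mu_p(R)$ has a maximal green sequence.
\end{theorem}
\begin{proof}
Let $\Psi$ be a formula in conjunctive normal form and $p$ a new variable. Add $p$ to each clause of $\Psi$ and normalize the result. Then add the clause $\neg p$ and pad it. The resulting formula $\Phi$ is satisfiable if and only if $\Psi$ is. Moreover, we can compute an assignment which satisfies all clauses of $\Phi$ not involving $p$: make $p$ true, extend as above, and make the variables used to pad $\neg p$ true.

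Put $R=\mu_p(Q_3(\Phi))$. By Theorem \ref{thm:np}, $\mu_p(R)$ has a maximal green sequence if and only if $\Psi$ is satisfiable. It remains to compute a maximal green sequence of $R$.

The mutation reverses the arrows at $p$, and lowers from $3$ to $2$ some multiplicities between corners of positive and negative clauses. Hence the schedule in the proof of Theorem \ref{thm:np}, with $p$ deleted from its gadgets, is a schedule for $R\setminus\{p\}$. The assignment above is satisfying for it. So the proof of Theorem \ref{thm:glue} produces a maximal green sequence of $R\setminus\{p\}$ in polynomial time.

Insert $p$ between the last positive gadget and the first negative one. In $R$, all arrows into $p$ start at corners of positive clauses, and all arrows out of $p$ end at corners of negative clauses. So the result is a maximal green sequence of $R$ by Lemma \ref{lem:shuffle} (1).
\end{proof}

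\subsection{General quivers}
We reduce from \emph{periodic satisfiability}. An instance is a formula $\Phi(u,u')$ in conjunctive normal form, where $u$ and $u'$ are $k$-tuples of variables. A \emph{solution} is a sequence $(u^t)_{t\in\Z}$ of $k$-tuples of truth values such that $\Phi(u^{t-1},u^t)$ holds for all $t$.

Deciding whether a solution exists is $\PS$-hard \cite{Or}. Indeed, let $\Phi$ express one step of a polynomial-space machine with a step counter. When the counter runs out, the machine restarts on the given input if it has accepted, and has no next step otherwise.

We may assume that $\Phi$ is normalized, has at least one clause, and has only variables of $u$ in its negative clauses. To see this, apply the normalization above, appending all new variables to the tuples. Take the splitting and padding variables from $u$, and impose $\neg a\vee\neg\bar a$ only on $u$.

\smallskip
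We first describe the schedule that we want to realize. Put $T=3\cdot2^k-1$. For $0\leq t\leq T$ we take the following data.
\begin{itemize}
\item \emph{Bank $t$} consists of $k$ variables $u^t$, each with the interval $[t,t+\frac43]$.
\item \emph{Group $t$} consists of one gadget for each clause of $\Phi(u^{t-1},u^t)$. The gadget of the $j$-th clause has time $t+\varepsilon_j$, where $0<\varepsilon_1<\varepsilon_2<\dots<\frac13$ and the positive clauses come first. In group $0$ the literals from $u^{-1}$ are deleted.
\end{itemize}
This pattern is periodic in $t$. We collect its variables and corners into classes under $t\mapsto t+3$. There are polynomially many classes. Each class $l$ has $2^k$ members $(l,\nu)$, where $0\leq\nu<2^k$, with intervals $J_l+3\nu$.

All intervals have length at most $\frac43$, so each meets at most one interval of any other class. Hence for $l\neq l'$ there is a unique $o_{ll'}\in\frac12\Z$ such that $\nu'-\nu+o_{ll'}$ is positive, zero or negative according as the interval of $(l,\nu)$ lies to the left of, meets, or lies to the right of that of $(l',\nu')$. Let $b_{ll'}\in\{0,\pm1\}$ be the signed number of gadget arrows from $(l,\nu)$ to $(l',\nu')$ when their intervals meet. It does not depend on $\nu$. We put $b_{ll'}=0$ if the intervals never meet. Both $o$ and $b$ are skew-symmetric.

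\begin{definition}\label{def:big}
The quiver $P(\Phi)$ consists of a copy $\Delta^l$ of the counter $\Delta_k$ for each class $l$, and one more vertex $g$ which extends every $\Delta^l$ to $\Delta_k^+$. For a vector $X$ supported on one counter, put $\deg X=X_h$ and $\val X=\sum_i2^iX_{s_i}$. The arrows between $\Delta^l$ and $\Delta^{l'}$ are defined by
\begin{equation}\label{eq:form}
\begin{split}
\omega(X,X')={}&2N\bigl(\deg X\cdot\val X'-\val X\cdot\deg X'\bigr)\\
&+(2No_{ll'}+b_{ll'})\deg X\cdot\deg X',
\end{split}
\end{equation}
where $N=2k+2$.
\end{definition}

The exchange matrix of $P(\Phi)$ can be computed in polynomial time. We identify $(l,\nu)$ with the vector $\beta^l_\nu$ of $\Delta^l$. Then \eqref{eq:form} gives
\begin{equation}\label{eq:values}
\omega(\beta^l_\nu,\beta^{l'}_{\nu'})=2N(\nu'-\nu+o_{ll'})+b_{ll'},\qquad
\omega(\beta^l_\nu,s^{l'}_i)=2^{i+1}N,\qquad
\omega(s^l_i,s^{l'}_j)=0 .
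\end{equation}
Note that all multiplicities between $\Delta^l$ and $\Delta^{l'}$ are even if $b_{ll'}=0$.

\begin{proposition}\label{prop:complete}
If $\Phi$ has a solution, then $P(\Phi)$ has a maximal green sequence whose labels have entries in $\{0,1\}$.
\end{proposition}
\begin{proof}
Take as blocks the vertex $g$ and the counters, with the sequences of Lemma \ref{lem:counter}, and put $K=k$. The items $\beta^l_\nu$ already have intervals. Give $g$, and then the bits in their order, distinct one-point intervals further to the right. Conditions (S1) and (S2) hold by construction, and (S3) follows from \eqref{eq:values}.

If $I(\beta^l_\nu)<I(\beta^{l'}_{\nu'})$, then $\omega(\beta^l_\nu,\beta^{l'}_{\nu'})\geq N\geq K+2$, because $b_{ll'}\neq0$ only if $o_{ll'}\in\Z$. We also have $\omega(\beta^l_\nu,g)\geq N$ and $\omega(g,s^l_i)=2$. Together with \eqref{eq:values}, this proves (S4).

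A solution of $\Phi$ gives a satisfying assignment, with arbitrary values on $g$ and the bits. Now apply Theorem \ref{thm:glue}.
\end{proof}

For the converse, fix any maximal green sequence of $P(\Phi)$. By restriction and Lemma \ref{lem:force}, every $\beta^l_\nu$ is one of its labels. So it orders all the variables and corners of the schedule. These are no longer vertices of the quiver, and Lemma \ref{lem:triangle} does not apply to them directly.

\begin{lemma}\label{lem:virtual}
This order reverses no acyclic triangle of a gadget whose literal lies in a bank $t\geq1$.
\end{lemma}
\begin{proof}
Let $P'$ be the full subquiver formed by the three counters which contain the members of the triangle. We show that the restriction of the given sequence to $P'$ passes through a seed containing all three members.

The two corners lie in group $t$ or $t+1$. Choose any corner $q$ in group $t-1$. Its interval meets the interval of no item of $P'$. In each of the three counters, the first item to the right of $q$ is the member of our triangle. Let $C$ be the union of the seeds of the three counters reached, along the sequences of Lemma \ref{lem:counter}, after the items to the left of $q$. Then $C$ contains the triangle. By \eqref{eq:seed} and \eqref{eq:values}, the linear form $\omega(q,-)$ is positive on $C$.

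The set $C$ is a seed of $P'$. Indeed, the vectors $\beta^l_\nu$ of $P'$ fall into translates of our triangle, where the first and the last translate may be incomplete. List these translates from left to right, order each one along its arrows, and put the bits last. By \eqref{eq:values}, this shuffle satisfies the hypothesis of Lemma \ref{lem:shuffle} (1), and it passes through $C$.

The interval of $q$ meets no interval of the three classes even after translation by multiples of $3$. So all multiplicities between the counter of $q$ and $P'$ are even. Restrict the given sequence to the union of this counter and $P'$, and apply Lemma \ref{lem:shuffle} (2). When $q$ is mutated, $\omega(q,-)$ is non-negative on the current seed of $P'$. By Proposition \ref{prop:fan}, this seed is $C$.

Rotate the maximal green sequence of $P'$ so that it starts at $C$. The members of the triangle are now vertices of $P'_C$. They are positive vectors of $C$, so by \eqref{eq:seed} they occur after $C$, and rotation does not change their order. The claim follows by restriction and Lemma \ref{lem:triangle}.
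\end{proof}

\begin{proposition}\label{prop:sound}
If $P(\Phi)$ has a maximal green sequence, then $\Phi$ has a solution.
\end{proposition}
\begin{proof}
Declare a variable of bank $t$ true if it precedes some corner of a positive gadget in group $t$ or $t+1$. Let $2\leq t\leq T$. By Lemma \ref{lem:virtual}, we can apply Lemma \ref{lem:order} to each gadget of group $t$.

In a positive gadget, some literal precedes a corner. This literal lies in bank $t-1$ or $t$, so it is true.

In a negative gadget, some literal $w$, which lies in bank $t-1$, follows a corner $x'$. Let $x$ be a corner of a positive gadget in group $t-1$ or $t$. Then $\omega(x,x')>0$, and the multiplicities between the counters of $x$ and $x'$ are even. By restriction and Lemma \ref{lem:shuffle} (2), $x$ precedes $x'$. So $w$ is false.

Thus $\Phi(u^{t-1},u^t)$ holds for $2\leq t\leq T$. Since $T>2^k$, two of the tuples $u^1,\dots,u^T$ coincide. Repeating the segment between them gives a solution.
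\end{proof}

\begin{theorem}\label{thm:pspace}
It is $\PS$-hard to decide whether a quiver has a maximal green sequence. It is $\PS$-complete to decide whether it has one all of whose $c$-vectors have entries in $\{0,\pm1\}$.
\end{theorem}
\begin{proof}
Both hardness statements follow from Propositions \ref{prop:complete} and \ref{prop:sound}, together with \eqref{eq:seed}. In the second problem a seed takes polynomial space, and we can guess the mutations one at a time. So this problem lies in $\PS$ by Savitch's theorem.
\end{proof}

\subsection{Questions}
Inserting $g$ before the bits in the sequence of Lemma \ref{lem:counter} gives a maximal green sequence of $\Delta_k^+$. By Lemma \ref{lem:force} it is a shortest one. So a quiver with $k+2$ vertices may need $2^k+k+1$ mutations. We know no computable upper bound for the length of a shortest sequence in terms of the exchange matrix. The existence of such a bound is equivalent to a positive answer to the first question below.

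\begin{question}
Is it decidable whether a quiver has a maximal green sequence?
\end{question}

\begin{question}
Does the problem remain $\PS$-hard for quivers with bounded multiplicities? Is it $\NP$-hard for quivers without multiple arrows?
\end{question}

\end{document}
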